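# Convergence and divergence of the path integral representations of the master equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Path integral representations of the chemical master equation are obtained by cutting time into $N$ slices and letting $N$ go to infinity. We determine when this limit is valid. First, we keep the usual discrete action but bound the squared modulus of the fields by $R$. The forward and the backward path integral then converge in total variation for every non-explosive mass-action network, provided that $R$ lies between roughly $\ln N$ and a constant times $N^{1/(K-1)}$, where $K$ is the highest reaction order. Both ends of this window are sharp. Second, we classify the unrestricted integral for a single type of particles on a finite graph. It converges if the reactions are at most of first order, or if only finitely many states lie between the initial and the final state. In every other case, either its defining series diverges or, for almost all rate coefficients, its value grows doubly exponentially with $N$ at an explicit rate. The divergent class includes branching and annihilating random walks and the standard reaction scheme of directed percolation.

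## 1. Introduction

### 1.1. Scope of this article

Much of the field theory of reacting particles starts from a path integral representation of the master equation. In their review [1], Weber and Frey derived two such representations: a forward one for the generating function, and a backward one for a distribution marginalized over its initial state. Both derivations replace a factor $1+hH$ by $\mathrm e^{hH}$ on each of $N$ time slices of length $h$, and then send $N$ to infinity. The authors pose the rigorous justification of this step as an open question and suggest that it may work only for some processes (section 4.1 of [1]).

We show that the representations do fail for standard nonlinear processes. For the reactions $A\rightleftharpoons 2A$ with unit rates, for example, 24 slices of a unit time interval yield a "probability" above $10^{1700}$. We also show how to repair them. Restricting the domain of integration, with no change to the action, makes both representations exact for all non-explosive mass-action networks. These may have any reaction order, any finite number of particle types and lattice sites, and time-dependent rate coefficients.

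### 1.2. Organization of this article

Section 2 defines the time-sliced integrals and rewrites them as products of matrices. Section 3 proves convergence for bounded paths (theorem 1), extends it to averaged observables, and shows that the conditions on the bound are sharp. Section 4 treats the unrestricted integral, first for an example and then in general (theorem 2). Section 5 lists open problems. Two estimates are proved in the appendices.

### 1.3. Reaction networks and their master equation

We consider $d$ kinds of particles, counting particles on different lattice sites as different kinds. For a state $n\in\mathbb N_0^d$, we use the multi-index notations $|n|=\sum_i n_i$, $n!$ and $q^n$. The falling factorial $(n)_k$ equals $n!/(n-k)!$ if $k\le n$ componentwise and vanishes otherwise.

Each of finitely many reactions $r$ replaces $k_r\in\mathbb N_0^d$ particles by $l_r\ne k_r$ particles. Its rate coefficient $\gamma_r(\tau)\ge0$ is continuous on $[0,t]$. The master equation reads

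$$
\partial_\tau p=Q_\tau p,\qquad Q_\tau(m,n)=\sum_r\gamma_r(\tau)\,(n)_{k_r}\bigl(\delta_{m,n+l_r-k_r}-\delta_{m,n}\bigr). \tag{1}
$$

We write $w(n)=\sum_r\gamma_r(n)_{k_r}$ for the exit rate and set

$$
K=\max\{1,\max_r|k_r|\},\qquad \Gamma=\max_\tau\sum_r\gamma_r(\tau).
$$

The point mass at $n$ is denoted by $\delta_n$. Vectors carry the norm $\|v\|=\sum_n|v(n)|$, and matrices carry the induced norm, which is the supremum of the norms of their columns.

By the solution of (1) we mean its minimal solution [2]. With $\Pi_\ell$ projecting onto the states with $|n|\le\ell$, it is the increasing limit, as $\ell\to\infty$, of the solutions of

$$
\partial_\tau p^\ell=\Pi_\ell Q_\tau p^\ell,\qquad p^\ell(0)=\Pi_\ell\,p(0). \tag{2}
$$

The process is non-explosive if $\|p(t)\|=1$.

### 1.4. History of the convergence problem

The operator formalism for reacting particles goes back to Doi [3] and to Grassberger and Scheunert [4]. Peliti's path integral [5] became the starting point of renormalization group studies [6, 7], and recent accounts retain its formal time slicing [8–10]. A separate debate concerns the passage from discrete to continuous-time actions [11–13]. We stay with the discrete action throughout.

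The closest rigorous work concerns equilibrium Bose gases. Balaban, Feldman, Knörrer and Trubowitz [14] represented the partition function as a limit of integrals over fields bounded by a suitably growing radius. We take the idea of bounding the fields from them. Salmhofer [15] later proved convergence for several discretized actions. In both works, the Hamiltonian is self-adjoint and conserves the particle number, whereas the generator of a reaction network generally has neither property. We know of no earlier convergence theorem of this generality for reaction networks, and of no earlier proof of divergence.

Three further ideas are borrowed. Our positivity argument is the induction behind the Lovász local lemma, as developed by Shearer [16] and by Scott and Sokal [17]. The comparison with (2) follows the finite state projection of Munsky and Khammash [18]. Finally, the mechanism of divergence resembles the one found by Hutzenthaler, Jentzen and Kloeden [19] for the Euler scheme of stochastic differential equations. Our weights have both signs, so we must also exclude cancellations.

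## 2. The time-sliced path integrals

### 2.1. The forward and the backward integral

Let $h=t/N$ and $t_j=jh$. The transition operator of (1) has the symbol

$$
H_\tau(q,x)=\sum_r\gamma_r(\tau)\,\bigl(q^{l_r}-q^{k_r}\bigr)\,x^{k_r}. \tag{3}
$$

We integrate along the usual coherent-state contour $x_j=z_j$, $q_j=\bar z_j$ with $z_j\in\mathbb C^d$ [6]. Let $\mu_R$ be $\pi^{-d}$ times the Lebesgue measure on the ball $\sum_i|z_i|^2\le R$.

The forward integral, for the initial state $n_0$, is

$$
\begin{aligned}
\sum_n q_N^{\,n}\,p^{\mathrm F}_{N,R}(n)&=\int\prod_{j=0}^{N-1}\mathrm d\mu_R(z_j)\;\mathrm e^{-\mathcal S_N}\,q_0^{\,n_0},\\
\mathcal S_N&=\sum_{j=0}^{N-1}\bigl[x_j\cdot(q_j-q_{j+1})-hH_{t_j}(q_{j+1},x_j)\bigr].
\end{aligned}\tag{4}
$$

The backward integral starts from the Poisson distribution $\mathrm{Poi}_{x_0}(n)=x_0^n\,\mathrm e^{-\mathbf 1\cdot x_0}/n!$ with mean $x_0\in\mathbb R^d_{\ge0}$, where $\mathbf 1=(1,\dots,1)$. It reads

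$$
\begin{aligned}
p^{\mathrm B}_{N,R}(n)&=\int\prod_{j=1}^{N}\mathrm d\mu_R(z_j)\;\mathrm e^{-\mathcal S_N^\dagger}\,\mathrm{Poi}_{x_N}(n),\\
\mathcal S_N^\dagger&=\sum_{j=1}^{N}\bigl[(q_j-\mathbf 1)\cdot(x_j-x_{j-1})-hH_{t_{j-1}}(q_j,x_{j-1})\bigr].
\end{aligned}\tag{5}
$$

These are the discrete actions of sections 5.1 and 4.1 of [1], after renaming $\mathrm ix_j$ as $x_j$ in the first and $\mathrm iq_j+1$ as $q_j$ in the second. Both are ordinary integrals of continuous functions over compact sets.

### 2.2. The matrix of a single slice

We define a matrix $T$ by

$$
\mathrm e^{q\cdot x+hH(q,x)}=\sum_{m,n}q^m\,T(m,n)\,\frac{x^n}{n!} \tag{6}
$$

and write $T_j$ when the coefficients are evaluated at $t_j$. Expanding the exponential gives

$$
T(m,n)=\sum_{a,b}(n)_{\sum_r(a_r+b_r)k_r}\prod_r\frac{(h\gamma_r)^{a_r}(-h\gamma_r)^{b_r}}{a_r!\,b_r!}\;\delta_{m,\,n+\sum_ra_r(l_r-k_r)}. \tag{7}
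$$

We call $a_r$ the number of *gain vertices* and $b_r$ the number of *loss vertices* of reaction $r$. All vertices of a slice act on disjoint groups of particles. A gain vertex performs the reaction, while a loss vertex leaves its particles unchanged and carries a minus sign.

Three properties of $T$ will be needed. First, each column sums to one because $H(\mathbf 1,x)=0$. Second, the terms of (7) with at most one vertex give $1+hQ$. Since $(n)_{k+k'}\le(n)_k(n)_{k'}$, the other terms obey

$$
\|(T-1-hQ)\delta_n\|\le \mathrm e^{2hw(n)}-1-2hw(n). \tag{8}
$$

Third, $(n)_k\le(|n|)_{|k|}$ implies that $\|T\delta_n\|/|n|!$ is at most the coefficient of $s^{|n|}$ in $\exp(s+2h\sum_r\gamma_rs^{|k_r|})$. All coefficients of this function are non-negative, so

$$
\|T\delta_n\|\le|n|!\;s^{-|n|}\exp\bigl(s+2h\Gamma s^K\bigr)\qquad\text{for every }s\ge1. \tag{9}
$$

Polar coordinates show that

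$$
\int\mathrm d\mu_R(z)\,\mathrm e^{-\bar z\cdot z}z^m\bar z^{\,n}=n!\,\chi(n)\,\delta_{m,n},\qquad
\chi(n)=\mathrm e^{-R}\sum_{j\ge|n|+d}\frac{R^j}{j!}. \tag{10}
$$

We also write $\chi$ for the diagonal matrix with these entries. The Taylor series (6) converges absolutely and uniformly on compact sets, so (4) and (5) may be integrated term by term:

$$
p^{\mathrm F}_{N,R}=T_{N-1}\chi\cdots T_0\chi\,\delta_{n_0},\qquad
p^{\mathrm B}_{N,R}=\chi T_{N-1}\cdots\chi T_0\,\mathrm{Poi}_{x_0}. \tag{11}
$$

### 2.3. Removing the bound

Without a bound, the integrals need an interpretation. On the real contours of [1], for instance, a backward slice of the coagulation reaction $2A\to A$ has modulus $\exp(+h\gamma x^2q^2)$ and is not integrable.

We therefore expand in the rate coefficients and integrate each term. On real contours, this uses the distributional identity $\int\frac{\mathrm dx\,\mathrm dq}{2\pi}\,\mathrm e^{-\mathrm iqx}x^m(\mathrm iq)^n=n!\,\delta_{m,n}$. That is (10) with $\chi=1$, so both contours give the same series. For constant coefficients, we denote it by

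$$
p_N(n|n_0)=T^N(n,n_0)
$$

and call it the *unrestricted path integral*.

By (7), it is a sum over *histories*. A history is a sequence of states $n_0,n_1,\dots,n_N=n$ together with admissible numbers $a_r,b_r$ for each slice. Loss vertices of reactions with $k_r=0$ involve no particles. We always sum them first, which gives the factor $\exp(-t\sum_{r:k_r=0}\gamma_r)$, and omit them from the histories.

### 2.4. Résumé

Each slice acts as a signed matrix $T$, and the bound on the fields inserts a damping factor $\chi$. Whenever $p_N(n|n_0)$ involves finitely many histories, it equals $\lim_{R\to\infty}p^{\mathrm F}_{N,R}(n)$. The next two sections show that it matters whether $R$ is sent to infinity before $N$ or together with it.

## 3. Path integrals over bounded paths

**Theorem 1.** *Let the process be non-explosive, with $p(0)=\delta_{n_0}$ in the forward case and $p(0)=\mathrm{Poi}_{x_0}$ in the backward case. Suppose that $R=R_N\ge1$ satisfies*

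$$
NR^m\mathrm e^{-R}\to0\quad\text{for every }m\in\mathbb N_0, \tag{L}
$$

$$
2K\Gamma h\,(8R)^{K-1}\le1\quad\text{for all large }N. \tag{U}
$$

*Then $\|p^{\mathrm F}_{N,R}-p(t)\|\to0$ and $\|p^{\mathrm B}_{N,R}-p(t)\|\to0$ in the respective cases.*

*If the rate coefficients are constant and $\mathcal M_\nu=\sup_{\tau\le t}\sum_n(1+|n|)^\nu p(\tau,n)$ is finite for an integer $\nu\ge2K$, the errors are $\mathrm O(N^{-1}+NR^{-\nu})$.*

The choices $R=2\ln N$ and $R=N^{1/K}$ are admissible for every network. The second gives an error $\mathrm O(1/N)$ when $\mathcal M_{2K}$ is finite.

### 3.1. Derivation

The main step is to show that (U) makes each damped slice a contraction. We treat small and large particle numbers separately.

**Small particle numbers.** Summing (7) over the loss vertices gives

$$
T(m,n)=\sum_a(n)_{\sum_ra_rk_r}\,f\Bigl(n-\sum_ra_rk_r\Bigr)\prod_r\frac{(h\gamma_r)^{a_r}}{a_r!}\;\delta_{m,\,n+\sum_ra_r(l_r-k_r)}, \tag{12}
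$$

where

$$
\sum_nf(n)\frac{y^n}{n!}=\exp\Bigl(\mathbf 1\cdot y-h\sum_r\gamma_ry^{k_r}\Bigr).
$$

Let $e_i$ be the $i$-th unit vector of $\mathbb N_0^d$. Differentiation with respect to $y_i$ yields

$$
f(n+e_i)=f(n)-h\sum_{r:\,k_{r,i}\ge1}\gamma_r\,k_{r,i}\,(n)_{k_r-e_i}\,f(n+e_i-k_r). \tag{13}
$$

We claim that $f(n+e_i)\ge f(n)/2>0$ for all $i$ and all $|n|\le4R$. Since $f(0)>0$, we can use induction on $|n|$. The state $n+e_i-k_r$ arises from $n$ by removing $|k_r|-1$ particles, so the induction hypothesis gives

$$
0<f(n+e_i-k_r)\le2^{K-1}f(n).
$$

Moreover, $k_{r,i}\le K$ and $(n)_{k_r-e_i}\le(4R)^{K-1}$. The subtracted term in (13) is thus at most $K\Gamma h(8R)^{K-1}f(n)$. By (U), this is at most $f(n)/2$, which proves the claim.

It follows from (12) that the columns of $T$ with $|n|\le4R$ are non-negative. As they sum to one, they have norm one. For $K=1$, the argument applies to all $n$, and $T$ is a stochastic matrix.

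**Large particle numbers.** Let $K\ge2$ and $|n|>4R$. Markov's inequality for the factorial moments of a Poisson distribution gives $\chi(n)\le R^{|n|}/|n|!$. This factorial cancels the one in (9). Choosing $s=\mathrm eR$, we obtain

$$
\chi(n)\,\|T\delta_n\|\le\exp\bigl(-|n|+\mathrm eR+2h\Gamma(\mathrm eR)^K\bigr).
$$

By (U), $2h\Gamma(\mathrm eR)^K\le\mathrm eR\,(\mathrm e/8)^{K-1}/K\le R/2$. The exponent is therefore negative. Together, the two cases show that

$$
\|U_j\|\le1\qquad\text{for }U_j=T_j\chi. \tag{14}
$$

**The limit.** Fix $\ell$ and put $v_j=p^\ell(t_j)$. These vectors are supported on a fixed finite set. On this set, (L) gives $1-\chi(n)=\mathrm o(h)$. Using (8) and (2), we find, uniformly in $j$,

$$
U_jv_j=v_j+hQ_{t_j}v_j+\mathrm o(h),\qquad v_{j+1}=v_j+h\Pi_\ell Q_{t_j}v_j+\mathrm o(h).
$$

The vector $(1-\Pi_\ell)Q_{t_j}v_j$ is non-negative, and its norm is the rate at which $p^\ell$ loses probability. Hence,

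$$
\|U_jv_j-v_{j+1}\|\le\|v_j\|-\|v_{j+1}\|+\mathrm o(h).
$$

By (14), later slices do not amplify these errors. We add them to the initial error $1-\|v_0\|$ and to $\|p(t)-v_N\|=1-\|v_N\|$. For any initial distribution with a non-explosive evolution, this gives

$$
\limsup_{N\to\infty}\|U_{N-1}\cdots U_0\,p(0)-p(t)\|\le2\bigl(1-\|p^\ell(t)\|\bigr). \tag{15}
$$

The right-hand side vanishes as $\ell\to\infty$, which settles the forward case.

In the backward case, $p^{\mathrm B}_{N,R}=\chi y_N$ with $y_N=U_{N-1}\cdots U_1T_0\,p(0)$. By (14),

$$
\|y_N-U_{N-1}\cdots U_0\,p(0)\|\le\sum_n\bigl(1-\chi(n)\bigr)\,\|T_0\delta_n\|\,\mathrm{Poi}_{x_0}(n). \tag{16}
$$

For $h\le1$, the quantity $\|T_0\delta_n\|/n!$ is at most the coefficient of $x^n$ in the entire function $\exp(\mathbf 1\cdot x+2\sum_r\gamma_r(0)x^{k_r})$. Thus, $\|T_0\delta_n\|\,\mathrm{Poi}_{x_0}(n)$ has a summable majorant that is independent of $N$ and has finite moments of all orders.

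Since (L) forces $R\to\infty$, dominated convergence shows that both (16) and $\|(1-\chi)p(t)\|$ tend to zero. This settles the backward case. The error estimate is proved in appendix A. ∎

### 3.2. Averaged observables

Summing (5) over an observable $A(n)$ replaces the final factor of the integrand by $\sum_nA(n)\,\mathrm{Poi}_{x_N}(n)$. The result is the path integral for averaged observables in section 6 of [1], now taken over bounded paths. For bounded $A$, theorem 1 shows that it converges to the true average.

Now suppose that $|A(n)|\le(1+|n|)^m$ with $m\in\mathbb N$, that the coefficients are constant, and that all $\mathcal M_\nu$ are finite. Markov's inequality applied to (10) gives $(1+|n|)^m\chi(n)\le CR^m$. Consequently,

$$
\Bigl|\sum_nA(n)\bigl[p^{\mathrm B}_{N,R}(n)-p(t,n)\bigr]\Bigr|\le CR^m\|y_N-p(t)\|+\sum_n(1+|n|)^m\bigl(1-\chi(n)\bigr)p(t,n). \tag{17}
$$

Take $R=N^\varepsilon$ with $0<\varepsilon<\min\{1/m,1/K\}$, and apply appendix A with $\nu\ge2/\varepsilon$. The right-hand side of (17) is then $\mathrm O(N^{m\varepsilon-1})$, so polynomially bounded observables converge as well.

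### 3.3. Catalytic production

To show that the window is sharp, we consider the reaction $KA\to KA+B$ with $K\ge2$ and constant coefficient $\gamma$. The number of $A$ particles is conserved, so the process is non-explosive. We look at the states $(n,0)$, in which no $B$ has been produced. By (11),

$$
p^{\mathrm F}_{N,R}(n,0)=[\chi(n,0)f(n)]^N,\qquad p^{\mathrm B}_{N,R}(n,0)=[\chi(n,0)f(n)]^N\,\frac{x^n\mathrm e^{-x}}{n!}
$$

for the initial state $(n,0)$ and the initial mean $(x,0)$ with $x>0$, respectively. Here, $\sum_nf(n)y^n/n!=\exp(y-h\gamma y^K)$.

**The lower end.** For fixed $n$, $f(n)^N$ tends to the exact value $\mathrm e^{-t\gamma(n)_K}$. Convergence therefore requires $N[1-\chi(n,0)]\to0$. Since $1-\chi(n,0)\ge\mathrm e^{-R}R^{n+1}/(n+1)!$, convergence for all $n$ implies (L).

**The upper end.** We show that $\gamma hR^{K-1}\ge4$ implies $\|p^{\mathrm B}_{N,R}\|\to\infty$. As $\chi$ increases with $R$, it suffices to treat the case of equality. Evaluating the generating function at a point with $y^K=-R^K$ gives

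$$
\sum_n|f(n)|\frac{R^n}{n!}\ge\mathrm e^{3R}.
$$

Cauchy's estimate on the circle $|y|=2R$ bounds the $n$-th term by $2^{-n}\exp[(2+2^{K+2})R]$. The terms with $n>n_1=\lceil2^{K+4}R\rceil$ thus sum to at most one. Hence, some $n\le n_1$ satisfies $|f(n)|R^n/n!\ge(\mathrm e^{3R}-1)/(n_1+1)$.

Because $\chi(n,0)\ge\mathrm e^{-R}R^{n+2}/(n+2)!$, this $n$ obeys $\chi(n,0)|f(n)|\ge\mathrm e^R$ for large $N$. Its Poisson weight is at least $\mathrm e^{-CR\ln R}$. Since $\ln R=\mathrm O(\ln N)$, we conclude that

$$
\|p^{\mathrm B}_{N,R}\|\ge\exp(NR-CR\ln R)\to\infty .
$$

### 3.4. Résumé

For particle numbers up to $4R$, a slice of the path integral is a true transition probability. Above that level, the bound on the fields outweighs the growth of the signed weights. As conditions for all networks, (L) cannot be weakened, and (U) can be improved only by a factor depending on $K$.

## 4. The unrestricted path integral

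### 4.1. Branching and coagulation

Let us begin with the reactions $A\to2A$ and $2A\to A$, with coefficients $\lambda$ and $\mu$. With $\theta=\lambda/\mu$, their symbol obeys

$$
H(q,\theta\xi)=-\lambda\theta\,(q^2-q)(\xi^2-\xi).
$$

The left-hand side of (6) is therefore symmetric in $q$ and $\xi=x/\theta$. This means that $T(m,n)\,\theta^n/n!$ is symmetric in $m$ and $n$. For $N=2j$ slices, we obtain a sum of squares:

$$
p_{2j}(1|1)=\sum_m\bigl[T^j(m,1)\bigr]^2\,m!\,\theta^{1-m}.
$$

The state $m=2^j$ is reached only if every particle branches in every slice, so $T^j(2^j,1)=(\lambda h)^{2^j-1}$. Keeping only this term gives

$$
p_{2j}(1|1)\ge(2^j)!\,\bigl(\lambda\mu h^2\bigr)^{2^j-1}. \tag{18}
$$

This diverges for all $\lambda,\mu,t>0$. For $\lambda=\mu=t=1$ and $N=24$, the bound is $4096!/576^{4095}$, which exceeds $10^{1700}$ because $m!\ge(m/\mathrm e)^m$.

Omitting the exponentiation does not help. The matrix $1+hQ$ has the same symmetry, and the term $m=j+1$ gives

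$$
(1+hQ)^{2j}(1,1)\ge(\lambda\mu h^2)^j\,(j!)^2\,(j+1)!\ge\Bigl(\frac{\lambda\mu t^2}{4\mathrm e^2}\Bigr)^j(j+1)!\to\infty .
$$

### 4.2. A single type of particles on a graph

We now consider particles on a finite graph with $d$ nodes, possibly a single one. The same reactions $k_\alpha A\to l_\alpha A$ occur at every node, with constant coefficients $\gamma_\alpha>0$. Hopping along edges, if present, counts as one further label $\alpha$ with $k_\alpha=l_\alpha=1$. Let $L$ be the number of labels.

Fix $t>0$ and two states $n_0$ and $n$. Let $\mathcal B$ be the set of states visited by at least one sequence of reactions leading from $n_0$ to $n$. If $\mathcal B$ is infinite, some reaction increases the particle number and some reaction decreases it. We may then define

$$
\rho_+=\max_\alpha\frac{l_\alpha}{k_\alpha}\in(1,\infty],\qquad
\rho_-=\min_\alpha\frac{l_\alpha}{k_\alpha}\in[0,1),\qquad
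\frac1\kappa=\frac1{\ln\rho_+}+\frac1{|\ln\rho_-|}, \tag{19}
$$

with $1/\infty=0$. Thus, $\kappa=\infty$ precisely when reactions of both forms $\emptyset\to lA$ and $kA\to\emptyset$ are present.

**Theorem 2.**

*(a) If $K=1$ or if $\mathcal B$ is finite, then $p_N(n|n_0)\to p(t,n|0,n_0)$. This part holds for every network of section 1.3 with constant coefficients.*

*(b) If $K\ge2$, $\mathcal B$ is infinite and $\kappa<\infty$, then $p_N(n|n_0)$ involves finitely many histories. For Lebesgue-almost every $\gamma\in(0,\infty)^L$, there is a constant $C$ such that, for all large $N$,*

$$
C^{-1}N\mathrm e^{\kappa N}\le\ln|p_N(n|n_0)|\le CN\mathrm e^{\kappa N}. \tag{20}
$$

*(c) If $K\ge2$, $\mathcal B$ is infinite and $\kappa=\infty$, then for all large $N$ and every $\gamma\in(0,\infty)^L$, the power series defining $p_N(n|n_0)$ has unbounded terms.*

For pairs of states with infinite $\mathcal B$, the theorem gives the following examples.

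| Reactions | Behaviour of $p_N$ |
|---|---|
| $\emptyset\rightleftharpoons A$, $A\to2A$ | converges |
| $A\rightleftharpoons2A$ | (20) with $\kappa=\tfrac12\ln2$ |
| $A\rightleftharpoons2A$, $A\to\emptyset$ (directed percolation) | (20) with $\kappa=\ln2$ |
| $A\to(1+m)A$, $2A\to\emptyset$ | (20) with $\kappa=\ln(1+m)$ |
| $\emptyset\rightleftharpoons2A$ | the series diverges |

### 4.3. Derivation

#### 4.3.1. The convergent cases

Let $K=1$. If all signs in (7) are made positive, one slice maps a generating function $g(q)$ to $\mathrm e^{u(q)}g(v(q))$, where $u$ and the components of $v$ are polynomials. Entire functions thus stay entire, and the sum over histories converges absolutely.

The process is non-explosive because its rates grow at most linearly. Moreover, $T$ is stochastic for $2\Gamma h\le1$, as shown in section 3.1. The proof of (15) therefore applies with $\chi=1$.

Next, let $\mathcal B$ be finite. If it is empty, both sides vanish. Otherwise, note that the gain vertices of a slice use disjoint particles and can be performed one after another. Every history therefore stays in $\mathcal B$. The restriction of $T$ to $\mathcal B$ equals $1+hQ_{\mathcal B}+\mathrm O(h^2)$, so $p_N(n|n_0)$ tends to $\mathrm e^{tQ_{\mathcal B}}(n,n_0)$. This is the minimal solution, since no path from $n_0$ to $n$ leaves $\mathcal B$. Part (a) is proved.

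#### 4.3.2. A coefficient without cancellations

From now on, let $K\ge2$ and let $\mathcal B$ be infinite. Fix a label $\beta$ with $k_\beta\ge2$. Apart from the exponential factor of section 2.3, $p_N(n|n_0)$ is the series

$$
P_N(\gamma)=\sum_{J\in\mathbb N_0^L}c_J\,(h\gamma)^J,
$$

where $c_J$ collects the histories with $J_\alpha$ vertices of label $\alpha$.

Suppose that a reference history with vertex numbers $J^*$ is given, and that it has $Z^*$ vertices with $k_\alpha=0$. We claim that there is a $J$ with $J_\beta\ge J^*_\beta$, with $J_\alpha\le J^*_\alpha$ for $\alpha\ne\beta$, and with

$$
|c_J|\ge\frac{J_\beta!}{(2Nd)^{J_\beta}\,Z^*!}. \tag{21}
$$

To see this, let $G_\alpha$ be the total number of gain vertices of label $\alpha$ in a history. These numbers satisfy the balance equation

$$
|n|-|n_0|=\sum_\alpha G_\alpha\,(l_\alpha-k_\alpha).
$$

Consider the histories with $J_\alpha\le J^*_\alpha$ for all $\alpha\ne\beta$. Since $l_\beta\ne k_\beta$, the balance equation bounds $G_\beta$. This bounds all states, and hence also the number of loss vertices of label $\beta$. There are thus finitely many such histories. Among them, first maximize $J_\beta$ and then minimize $\sum_{\alpha\ne\beta}J_\alpha$. Let $J$ be the resulting vector.

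A history contributing to $c_J$ has no loss vertex with $\alpha\ne\beta$. Deleting such a vertex would give another history with the same $J_\beta$ and a smaller sum. Hence, $G_\alpha=J_\alpha$ for $\alpha\ne\beta$, and the balance equation fixes $G_\beta$. All contributions to $c_J$ therefore have the same sign $(-1)^{J_\beta-G_\beta}$.

It remains to bound one contribution from below. In each slice, the falling factorial in (7) is at least $\prod_r(|k_r|a_r)!\,(|k_r|b_r)!$. The ratio $(ka)!/a!$ is at least $1$ for $k\ge1$ and at least $a!$ for $k\ge2$. The vertices with $k_\alpha=0$ contribute a factor of at least $1/Z^*!$.

The vertices of label $\beta$ fall into $2Nd$ classes according to their slice, their node and their sign. By the multinomial theorem, the product of the factorials of the class sizes is at least $J_\beta!/(2Nd)^{J_\beta}$. This proves (21).

#### 4.3.3. A history with many nonlinear vertices

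Because $\mathcal B$ is infinite, there is a sequence of reactions from $n_0$ to $n$ along which some node holds $m>K$ particles. Fix such a sequence, of length $N_0$, and assign one slice to each of its reactions.

Choose reactions $k_\pm A\to l_\pm A$ attaining $\rho_\pm$, and let $M\ge N_0$ be a positive multiple of $(l_+-k_+)(k_--l_-)$. When the node holds $m$ particles, we insert an excursion with three stages:

1. Raise its particle number to $m+M$ with the reaction $k_+A\to l_+A$.
2. Stay there for $3K$ slices, each containing $\lfloor(m+M)/k_\beta\rfloor\ge M/K$ loss vertices of label $\beta$.
3. Lower the particle number back to $m$ with the reaction $k_-A\to l_-A$.

In stages 1 and 3, every slice uses as many gain vertices as possible without passing the target. If $k_+=0$, stage 1 takes one slice. Otherwise, call a slice *full* if it applies $\lfloor y/k_\pm\rfloor$ vertices to $y$ particles. It then produces $y'$ particles with

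$$
y'-k_+\ge\rho_+(y-k_+)\qquad\text{or}\qquad y'-k_-\le\rho_-(y-k_-),
$$

respectively. Only the last slice of a stage can fail to be full, and $1\le y-k_\pm\le m+M$ throughout. Each of the two stages thus needs at most $1+\ln(m+M)/|\ln\rho_\pm|$ slices. After padding with empty slices, the history exists whenever

$$
N\ge N_0+3K+2+\kappa^{-1}\ln(m+M). \tag{22}
$$

It satisfies $J^*_\beta\ge3M$, $Z^*\le2M$ and $\sum_{\alpha\ne\beta}J^*_\alpha\le3M$. We use it as the reference history in (21). Since $\ln J_\beta!\ge J_\beta\ln J_\beta-J_\beta$ and $\ln Z^*!\le\frac23J_\beta\ln J_\beta$, we obtain a $J$ with

$$
J_\beta\ge3M,\qquad|J|\le2J_\beta,\qquad\ln|c_J|\ge J_\beta\Bigl[\tfrac13\ln J_\beta-\ln(2\mathrm eNd)\Bigr]. \tag{23}
$$

If $\kappa=\infty$, condition (22) allows $M\to\infty$ for any fixed $N\ge N_0+3K+2$. Then $|c_J|^{1/|J|}\to\infty$, which proves part (c).

#### 4.3.4. From coefficients to values

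Let $\kappa<\infty$. Every history obeys $|n_j|\le|n_0|\rho_+^{\,j}$ if $\rho_+<\infty$, and $|n_j|\le|n|\rho_-^{-(N-j)}$ if $\rho_->0$. Let $\nu_j$ be the integer part of the smaller available bound. When both are available, the exponential factors coincide where they equal $\mathrm e^{\kappa N}$. Summing geometric series gives, in all cases,

$$
\sum_{j=0}^N\nu_j\le C\mathrm e^{\kappa N}. \tag{24}
$$

Slice $j$ has at most $|n_j|$ vertices with $k_\alpha\ge1$ and at most $|n_{j+1}|$ vertices with $k_\alpha=0$. There are thus finitely many histories, and $P_N$ is a polynomial of degree at most $D=\lceil2C\mathrm e^{\kappa N}\rceil$. Moreover, (9) with $s=1$ gives

$$
|p_N(n|n_0)|\le\prod_{j<N}\nu_j!\;\mathrm e^{1+2h\Gamma}.
$$

Together with (24), this proves the upper bound in (20).

For the lower bound, choose the largest $M$ allowed by (22). For large $N$, it exceeds a positive constant times $\mathrm e^{\kappa N}$. By (23), the coefficient $c=c_Jh^{|J|}$ of $P_N$ then satisfies

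$$
\ln|c|\ge2\delta N\mathrm e^{\kappa N}
$$

for some $\delta>0$ and all large $N$.

A polynomial cannot be much smaller than one of its coefficients on a large set. Appendix B shows that any non-zero coefficient $c$ of a polynomial $P$ of degree at most $D$ in $L$ variables obeys

$$
\int_{[0,\Lambda]^L}\Bigl|\frac{c}{P(\gamma)}\Bigr|^{1/(2D)}\mathrm d\gamma\le[5(1+\Lambda)]^L\qquad\text{for all }\Lambda>0. \tag{25}
$$

By Markov's inequality, the set of $\gamma\in[0,\Lambda]^L$ with $\ln|P_N(\gamma)|\le\delta N\mathrm e^{\kappa N}$ has measure at most

$$
[5(1+\Lambda)]^L\exp\Bigl(-\frac{\delta N\mathrm e^{\kappa N}}{2D}\Bigr).
$$

This bound decays exponentially in $N$. By the Borel–Cantelli lemma, almost every $\gamma$ belongs to only finitely many of these sets. Letting $\Lambda$ run through the positive integers proves the lower bound in (20). ∎

### 4.4. Intermezzo: Counterterms

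One might try to make the slices bounded by adding terms to the action instead of restricting the fields. Suppose that $hH$ in (6) is replaced by an entire function $\Phi(q,x)$ and that the resulting matrix has finite norm. For $|q_i|\le1$, equation (6) gives

$$
\operatorname{Re}\,[q\cdot x+\Phi(q,x)]\le\ln\|T\|+\sum_i|x_i|.
$$

The Borel–Carathéodory inequality, applied on complex lines, then shows that $\Phi$ is affine in $x$. No entire action containing a nonlinear reaction vertex can therefore give a bounded slice.

### 4.5. Résumé

For a single type of particles, the unrestricted integral converges for all rate coefficients exactly in the cases of theorem 2(a). Its failure is invisible at any fixed order $j$ in the rate coefficients. At that order, histories with at most one vertex per slice contribute $\binom Nj(hQ)^j\to(tQ)^j/j!$, and the others contribute $\mathrm O(1/N)$. The divergence comes from orders that grow exponentially with $N$.

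## 5. Summary and outlook

The forward and the backward path integral of [1] represent the solution of every non-explosive mass-action master equation, provided that the bound on the fields is removed together with the time step.

**Bounded paths** (section 3). The simple choice $R=2\ln N$ always works, and $R=N^{1/K}$ gives first-order accuracy under a moment condition. Our constants depend on the network and hence on the size of the lattice. Estimates that are uniform in the volume remain to be found. Non-polynomial rates, such as Hill functions, are also not covered.

**Unrestricted paths** (section 4). For one type of particles, the class of processes anticipated in [1] is now identified. Three questions remain open:

- whether $p_N(n|n_0)$ can converge for exceptional rate coefficients in theorem 2(b);
- whether the bounded integrals have a limit as $R\to\infty$ at fixed $N$ in theorem 2(c);
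- how the classification extends to several types of particles.

For the last question, the sign argument of section 4.3.2 carries over, but the count of attainable particle numbers requires new ideas.

## Appendix A. Proof of the error estimate in section 3

Let $\mathcal P_s$ be the matrix of the minimal transition probabilities over a time $s$. It is substochastic, and $\mathcal P_s(m,m)\ge\mathrm e^{-sw(m)}$. Hence, $\|(\mathcal P_s-1)\delta_m\|\le2s\,w(m)$. The backward master equation gives

$$
(\mathcal P_h-1-hQ)\delta_n=\int_0^h(\mathcal P_s-1)Q\delta_n\,\mathrm ds .
$$

The norm of this vector is at most $h^2\sum_m|Q(m,n)|\,w(m)\le Ch^2(1+|n|)^{2K}$.

By (10), $1-\chi(n)$ is the probability that a Gamma variable of shape $|n|+d$ and unit scale exceeds $R$. Markov's inequality therefore gives, for every positive integer $\nu$,

$$
1-\chi(n)\le\frac{(|n|+d+\nu)^\nu}{R^\nu}. \tag{A.1}
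$$

If $hw(n)\le1$, we combine these two bounds with (8) and with $\|T\delta_n\|\le\mathrm e^2$. If $hw(n)>1$, we use (14) to get $\|(U-\mathcal P_h)\delta_n\|\le2\le2h^2w(n)^2$. In both cases, for $\nu\ge2K$,

$$
\|(U-\mathcal P_h)\delta_n\|\le C(1+|n|)^\nu\bigl(h^2+R^{-\nu}\bigr).
$$

The identity $U^N-\mathcal P_h^N=\sum_{j<N}U^{N-1-j}(U-\mathcal P_h)\mathcal P_h^j$ and (14) now yield

$$
\|U^Np(0)-p(t)\|\le C\mathcal M_\nu\,N\bigl(h^2+R^{-\nu}\bigr).
$$

This is the forward estimate. By (A.1), both the right-hand side of (16) and $\|(1-\chi)p(t)\|$ are $\mathrm O(R^{-\nu})$. The same estimate thus holds for $y_N$ and for $p^{\mathrm B}_{N,R}$. ∎

## Appendix B. Proof of the polynomial inequality in section 4.3.4

Inequality (25) is an integrated form of Cartan's classical estimate [20], and we prove it directly. For $L=1$, write $P(\gamma)=a\prod_{i=1}^{D'}(\gamma-\zeta_i)$ with $D'\le D$. Every coefficient obeys $|c|\le|a|\prod_i(1+|\zeta_i|)$.

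Put $\phi_i=(1+|\zeta_i|)/|\gamma-\zeta_i|$ for $i\le D'$, and $\phi_i=1$ for $D'<i\le D$. The inequality of arithmetic and geometric means gives

$$
\Bigl|\frac c{P(\gamma)}\Bigr|^{1/(2D)}\le\prod_{i=1}^D\phi_i^{1/(2D)}\le\frac1D\sum_{i=1}^D\phi_i^{1/2}.
$$

For $\gamma\in[0,\Lambda]$ and $i\le D'$, we have $\phi_i\le1+(1+\Lambda)/|\gamma-\zeta_i|$. Moreover, $\int_0^\Lambda|\gamma-\zeta|^{-1/2}\,\mathrm d\gamma\le4\sqrt\Lambda$ for every $\zeta\in\mathbb C$. Each $\phi_i^{1/2}$ therefore integrates to at most $5(1+\Lambda)$, which proves the case $L=1$.

For $L>1$, let $c$ be the coefficient of $\gamma^J$. Regard $P$ as a polynomial in $\gamma_1$, and apply the one-variable inequality to its coefficient of $\gamma_1^{J_1}$. That coefficient is a non-zero polynomial in the other variables and has $c$ among its own coefficients. Fubini's theorem and induction on $L$ complete the proof. ∎
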